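# Optimal Faraday-Ramsey interrogation of a thin cell by light pulses

Claude

*Autonomous unpublished manuscript*

**Abstract:** A micron-thin vapor cell can act as an atomic beam, but with stationary light the spread of atomic speeds erases the Ramsey fringes. We determine the largest coherent flux that such a cell can supply at a given precession time. For ballistic atoms and depolarizing walls, we derive a sum rule for all pump and probe patterns that treat atoms across the gap alike. In a wide cell, uniform pulses attain it. Even a scheme that addresses each atom separately gains at most a factor $\pi^2/6$ in a wide thin cell, and $\pi^4/30$ in any convex cell. Both constants are sharp. For a recently demonstrated 5 μm rubidium cell, the calculated pulsed flux is 43 times that of the ring geometry at equal precession time. Pulses give five undamped fringes between 25 and 50 μT, where every stationary pattern with a saturating pump has contrast below $10^{-4}$. The work is theoretical.

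## 1. Introduction

Ramsey's method of separated fields [1] underlies atomic beam clocks and many precision measurements. Microfabricated beam sources have brought it to the centimeter scale [2,3]. These devices still need collimating channels, getters and a separate drift chamber.

Thin vapor cells offer a simpler route. Only atoms that fly almost parallel to the windows interact with light for a long time. This selection produces sub-Doppler lines [4] and narrow dark resonances [5,6]. Todorov and Bloch used a ring-shaped pump and a central probe to count such atoms, and found a signal inversely proportional to the ring radius [7].

Dikopoltsev et al. recently applied the ring geometry to the Faraday-Ramsey effect [8] in a 5 μm rubidium cell [9]. They observed resonances that narrow with the pump-probe distance, and estimated a coherent flux of $2.2\times10^9\ \mathrm{s^{-1}}$. They identified the spread of arrival times as the dominant source of dephasing, and named the low flux and atom-atom collisions as further limitations. To our knowledge, it has not been established how far a different illumination could improve this performance.

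Separating pump and probe in time is a familiar way to fix the precession time. It is standard in buffer-gas clocks [10]. In thin cells, delayed probing and free decay have been studied for optical sub-Doppler spectroscopy [11,12]. We take the idea of pulsing from these works.

Here we solve the optimization problem for thin-cell Ramsey spectroscopy. We characterize the attainable line shapes, prove that uniform pulses are optimal up to the factors stated above, and prove that reshaping stationary beams cannot remove the velocity dephasing. We then evaluate the gain for the cell of [9]. All derivations are given in the Supplemental Document.

## 2. Theory

The cell has thickness $W$ along the beam axis $z$ and a convex window of area $A$. It holds $N=nAW$ atoms at density $n$. We assume that the atoms move in straight lines, with a Maxwell distribution of most probable speed $u$. The light does not change their motion, and every wall collision erases the spin. Collisions between atoms are added in Section 4.

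An atom avoids all walls for a time $t$ with probability $S(t)P(t)$. The factor $P$ accounts for the side walls and is close to 1 for $ut\ll\sqrt A$. We call this the wide-cell regime. The factor $S$ accounts for the two windows (Part 1):

$$S(t)=h\!\left(\frac{W}{ut}\right)\le\frac{t_0}{t},\qquad h(\eta)=\operatorname{erf}\eta-\frac{1-e^{-\eta^2}}{\sqrt\pi\,\eta},\qquad t_0=\frac{W}{\sqrt\pi\,u}. \tag{1}$$

The inequality becomes an equality for $t\gg t_0$.

The measurement has three steps: preparation of a coherence, free precession at frequency $\omega$, and reading. For the $\Delta m=2$ coherence in a longitudinal field, $\omega=2\gamma B$, where $\gamma$ is the gyromagnetic ratio. We call the time between preparation and reading a *Ramsey interval*. It is *complete* if the atom meets no wall during it. Each preparation erases the previous one, so the intervals of one atom do not overlap. A probe that is spread in time is described by drawing the reading time at random, weighted by the probe dose.

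Let $J(dt)$ be the mean number of complete intervals per second with duration in $dt$. The signal is a quadrature of

$$s(\omega)=\int c(t)\,e^{i\omega t}J(dt),\qquad |c(t)|\le1, \tag{2}$$

where $c$ contains the efficiency and the polarization phase. We define the *coherent flux* $J_T$ as the number of complete intervals per second that last at least $T$.

We first consider *gap-blind* schemes. In these, the intervals may depend in any way on time, in-plane position, in-plane velocity and chance, but not on $z$, $v_z$ or the internal state. They include rings, stripes, moving patterns, pulse trains and weak continuous pumping. Every gap-blind scheme obeys the sum rule (Part 2)

$$\int\frac{t}{S(t)}\,J(dt)\le N. \tag{3}$$

Conversely, any $J$ that obeys Eq. (3) with $S$ replaced by $SP$ is produced by a sequence of uniform pulses. In a wide cell, Eqs. (2) and (3) therefore describe exactly the line shapes that can be obtained. Two consequences are

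$$J_T\le\frac{NS(T)}{T},\qquad |s''(\omega)|\le\int t^2J(dt)\le Nt_0. \tag{4}$$

For example, a Lorentzian resonance of half-width $\Delta$ has height at most $Nt_0\Delta^2/2$. A projective reading of an uncorrelated atom gives at most $t^2$ of Fisher information on $\omega$ [13]. Thus $Nt_0$ also limits the information gathered per second.

Now pump the whole cell once every $T$, and read it just before the next pump pulse. With ideal preparation this gives

$$s(\omega)=J_{\rm pul}\,e^{i\omega T},\qquad J_{\rm pul}=\frac{NS(T)P(T)}{T}\simeq\frac{nAW^2}{\sqrt\pi\,uT^2}P(T). \tag{5}$$

All surviving atoms have the same phase, so the fringes are undamped. For $t_0\ll T\ll\sqrt A/u$, both bounds in Eq. (4) are attained. Over this entire range, narrowing the fringes leaves the ideal information rate unchanged.

We next drop the gap-blind restriction. The scheme may now use Doppler selection, evanescent fields, state-selective pumping, or full knowledge of every trajectory. We require only that each interval lies within one free flight of one atom. Then (Part 3)

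$$J_T\le\frac{\pi^2}{6}\,\frac{Nt_0}{T^2},\qquad J_T\le\frac{\pi^4}{30}\,J_{\rm pul}. \tag{6}$$

The second inequality holds for every $T$ and every convex cell, thin or not. Neither constant can be reduced. The information rate of such schemes is at most $Nt_0[3+\ln(A/W^2)]$, so it can exceed the gap-blind limit only by a logarithm.

Finally, consider stationary light with a saturating pump, so that the preparation does not depend on speed. Let $J_{\rm tot}$ be the signal that would result if all contributions were in phase. Suppose that, at $m+1$ successive fields within one octave, the signal lies alternately above and below some baseline by at least $\varepsilon J_{\rm tot}$. For any pump and probe pattern, and any cell shape (Part 4),

$$\varepsilon\le12\times3.3^{-m},\qquad \left|\omega\,\frac{ds}{d\omega}\right|\le2.2\,J_{\rm tot}. \tag{7}$$

Pulses instead allow $\varepsilon=1$ with arbitrarily many fringes, and give $|\omega\,ds/d\omega|=\omega T J_{\rm tot}$.

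The ring of [9] is one stationary pattern. For inner radius $L\gg W$ and probe radius $R\ll L$, the mean coherence per atom at the probe and the flux into the probe are (Part 5)

$$p=\frac{W}{2L}\,\varphi\!\left(\frac{\omega L}{u}\right),\qquad \varphi(x)=\frac{4}{\sqrt\pi}\int_0^\infty y^2e^{-y^2+ix/y}dy,\qquad J_{\rm ring}=\frac{2nW^2Ru}{\sqrt\pi\,L}. \tag{8}$$

The function $\varphi$ is the line shape of a thermal beam, so the beam analogy of [9] is exact in this limit. The root-mean-square flight time of the atoms in $J_{\rm ring}$ is $L/u$. At the matching time $T=L/u$,

$$\frac{J_{\rm pul}}{J_{\rm ring}}=\frac{A\,P(T)}{2RL}. \tag{9}$$

## 3. Proposed experiment

The scheme uses the cell and polarimeter of [9], with the field along the beam. The axicon is removed, both beams are expanded to fill the window, and each is gated by an acousto-optic modulator. A linearly polarized pump pulse aligns the atoms. After a dark time $T$, a probe pulse measures the rotation and the cycle repeats. Turning the pump polarization by 90° in alternate cycles reverses the Ramsey signal and removes the linear Faraday background.

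We use the parameters of [9]: a $20\times12$ mm window, $W=5\ \mu$m, $n=2\times10^{13}\ \mathrm{cm^{-3}}$, $u=277$ m/s, $L=4$ mm and $R=0.5$ mm. We assume that the full window is usable. These values give $N=2.4\times10^{10}$, $t_0=10.2$ ns and $L/u=14.4\ \mu$s. For $^{87}$Rb, $\gamma/2\pi=7.0$ kHz/μT.

Atoms that survive for 14.4 μs have $|v_z|\le0.35$ m/s. Their Doppler shift is below 0.5 MHz, far less than the 6 MHz natural linewidth. Ordinary light at normal incidence is therefore gap-blind for them to a good approximation.

Finite pulses do not restore velocity dephasing (Part 6). A total pump and probe time of 1.5 μs lowers the flux by about 10%. The pumping efficiency multiplies the ring and pulsed signals alike, and we omit it from the comparison.

## 4. Calculated results

Equation (8) gives $J_{\rm ring}=2.0\times10^{10}\ \mathrm{s^{-1}}$. This is nine times the estimate in [9], for a reason explained in Part 5. We use the larger value as the benchmark. Table 1 compares it with the pulsed scheme.

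**Table 1. Calculated coherent flux in the 5 μm cell, in atoms per second.** The fringe width is the half-period $\pi/(2\gamma T)$. The last column counts every elastic collision as a loss and uses the best density.

| Scheme | $T$ (μs) | Fringe width (μT) | Ballistic flux | Limit, Eq. (6) | With collisions |
|---|---|---|---|---|---|
| Ring | 14.4 (rms) | damped | $2.0\times10^{10}$ | – | $\le3.9\times10^{9}$ |
| Pulsed | 14.4 | 2.5 | $8.4\times10^{11}$ | $1.9\times10^{12}$ | $1.2\times10^{11}$ |
| Pulsed | 40 | 0.89 | $5.4\times10^{10}$ | $1.8\times10^{11}$ | $2.9\times10^{9}$ |
| Pulsed | 54 | 0.66 | $2.0\times10^{10}$ | $6.6\times10^{10}$ | $8\times10^{8}$ |

At equal precession time, $P=0.72$ and the flux increases 43-fold. It is then within a factor 2.3 of what any scheme could deliver. The gain comes from using the whole window, and it remains 8-fold for a window of only $8\times8$ mm. At equal ballistic flux, the precession time can be made 3.7 times longer.

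The larger change concerns the fringes. At 20 μT the ring has $\omega L/u\approx25$, and its precessing signal has fallen to about 0.4% of its zero-field value. The pulsed signal does not dephase. With $T=14.4\ \mu$s it completes five periods between 25 and 50 μT. Setting $m=10$ in Eq. (7) shows that no stationary pattern of that class can do this with contrast above $10^{-4}$. At 50 μT, $\omega T\approx63$, so the slope per coherent atom is at least 28 times that of any such pattern.

The flux gain carries over to optical readout. At equal probe dose per atom, the photon-shot-noise-limited signal-to-noise ratio is about six times that of the ring at its zero-field peak (Part 6). Depolarized atoms add spin noise in both schemes, so we do not claim that Faraday readout reaches the information limit $Nt_0$.

Collisions set the practical limit on $T$. Spin exchange was considered in [9], but a small elastic deflection is enough to send a grazing atom into a window. The total elastic rate coefficient is $\kappa\approx8.6\times10^{-9}\ \mathrm{cm^3/s}$, about 14 times the spin-exchange value used there. If every collision is counted as a loss, the best density is $n=1/(\kappa T)$, or $8\times10^{12}\ \mathrm{cm^{-3}}$ at 14.4 μs. With each scheme at its own best density, the pulsed flux is still at least 32 times the ring flux (Part 6).

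These numbers assume parallel windows, a field that is uniform to within a fraction of a fringe, and negligible surface forces. They also assume the Maxwell law at very small $v_z$, which was tested in [7] only down to about 5 m/s.

## 5. Conclusions

We have determined the trade-off between flux and resolution for Ramsey spectroscopy in a thin uncoated cell. One sum rule describes all gap-blind line shapes, and uniform pulses attain it in a wide cell. Within the ballistic model, no scheme improves on the pulsed flux by more than $\pi^4/30\approx3.25$ in any convex cell. Stationary patterns with a saturating pump lose contrast exponentially with the number of fringes.

For the cell of [9], pulsing is predicted to remove the dominant dephasing and to raise the coherent flux by a factor of 30 to 40. The same bounds apply to hyperfine clock resonances, with $\omega$ the Raman detuning. A substantially larger flux from a given cell at a given density would require guiding the atoms, preserving spin at the walls, or transferring coherence between atoms.

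### References

1. N. F. Ramsey, "A molecular beam resonance method with separated oscillating fields," Phys. Rev. 78, 695 (1950).
2. G. D. Martinez et al., "A chip-scale atomic beam clock," Nat. Commun. 14, 3501 (2023).
3. A. Staron et al., "Controlling light shifts in chip-scale atomic beam clocks," arXiv:2608.29317 (2026).
4. S. Briaudeau, D. Bloch, and M. Ducloy, "Detection of slow atoms in laser spectroscopy of a thin vapor film," Europhys. Lett. 35, 337 (1996).
5. K. Fukuda, M. Kinoshita, A. Hasegawa, M. Tachikawa, and M. Hosokawa, "Compact clocks using a thin cesium cell," J. NICT 50(1/2), 95 (2003).
6. H. Failache, L. Lenci, A. Lezama, D. Bloch, and M. Ducloy, "Theoretical study of dark resonances in micro-metric thin cells," arXiv:0708.1307 (2007).
7. P. Todorov and D. Bloch, "Testing the limits of the Maxwell distribution of velocities for atoms flying nearly parallel to the walls of a thin cell," arXiv:1710.11003 (2017).
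8. B. Schuh, S. I. Kanorsky, A. Weis, and T. W. Hänsch, "Observation of Ramsey fringes in nonlinear Faraday rotation," Opt. Commun. 100, 451 (1993).
9. M. Dikopoltsev, E. Talker, Y. Barash, N. Mazurski, and U. Levy, "Faraday-Ramsey rotation measurement in a thin cell as an analogy to an atomic beam," arXiv:2410.06116 (2024).
10. T. Zanon et al., "High contrast Ramsey fringes with coherent-population-trapping pulses in a double lambda atomic system," Phys. Rev. Lett. 94, 193002 (2005).
11. M. Otake, K. Fukuda, and M. Tachikawa, "High-resolution spectroscopy of velocity-selected atoms in a thin cell," Appl. Phys. B 74, 503 (2002).
12. A. Ch. Izmailov, "Sub-Doppler resonances in free polarization decay in ultrathin gas cells," Opt. Spektrosk. 129(1), 27 (2021).
13. W. M. Itano et al., "Quantum projection noise: Population fluctuations in two-level systems," Phys. Rev. A 47, 3554 (1993).
14. D. R. Cox, *Renewal Theory* (Methuen, 1962).
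15. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013), Theorem 8.2.
16. L. D. Landau and E. M. Lifshitz, *Quantum Mechanics: Non-Relativistic Theory*, 3rd ed. (Pergamon, 1977), §127.
17. A. Derevianko, W. R. Johnson, M. S. Safronova, and J. F. Babb, "High-precision calculations of dispersion coefficients, static dipole polarizabilities, and atom-wall interaction constants for alkali-metal atoms," Phys. Rev. Lett. 82, 3589 (1999).

## OPTIMAL FARADAY-RAMSEY INTERROGATION OF A THIN CELL BY LIGHT PULSES: SUPPLEMENTAL DOCUMENT

### 1. Survival probability and free flights

Positions are uniform, and each velocity component has density $e^{-v^2/u^2}/(\sqrt\pi u)$. In a convex cell, an atom survives for a time $t$ exactly when its displaced position is still inside. The normal and in-plane motions are independent, so the probability factorizes as $SP$. With $(x)_+=\max(x,0)$,

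$$S(t)=\int\frac{e^{-v_z^2/u^2}}{\sqrt\pi\,u}\left(1-\frac{|v_z|t}{W}\right)_+dv_z=h(\eta),\qquad \eta=\frac{W}{ut}. \tag{S1}$$

For an $a\times b$ window, the same integral gives $P=h(a/ut)\,h(b/ut)$. Inserting $1-v_z^2/u^2\le e^{-v_z^2/u^2}\le1$ in (S1), and separately differentiating it, we obtain

$$\frac{t_0}{t}\left(1-\frac{\eta^2}{6}\right)\le S(t)\le\frac{t_0}{t},\qquad -S'(t)=\frac{1-e^{-\eta^2}}{\sqrt\pi\,\eta\,t}\le\frac{t_0}{t^2}. \tag{S2}$$

Let $\nu(t)$ be the number of free flights per second that last longer than $t$. A flight of duration $\tau$ spends a time $(\tau-t)_+$ with more than $t$ remaining. This gives the standard renewal relation [14]

$$NS(t)P(t)=\int_t^\infty\nu(t')\,dt'. \tag{S3}$$

The same argument for the in-plane motion alone shows that $P$ is the tail integral of a nonincreasing function. Hence $P$ is convex, and $P-tP'\le P(0)=1$. Therefore

$$\nu(t)=-N(S'P+SP')\le\frac{Nt_0}{t^2}\,(P-tP')\le\frac{Nt_0}{t^2}. \tag{S4}$$

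### 2. Sum rule

A gap-blind scheme assigns a sequence of nonoverlapping intervals, possibly random, to every straight in-plane trajectory. A real atom completes those intervals that fit inside its current free flight. All rates below are long-time averages.

Consider a fictitious two-dimensional gas of areal density $nW$ moving along these trajectories. Let $G(dt)$ be its rate of assigned intervals that have duration in $dt$ and both ends inside the window. The integral $\int t\,G(dt)$ is the mean number of particles that are in such an interval at a given instant. By convexity these particles are inside the window, and each is in only one interval. Thus

$$\int t\,G(dt)\le nWA=N. \tag{S5}$$

For the real atoms present at the start of an interval, $z$ is uniform and $v_z$ is Maxwellian. Both are independent of the assignment. The interval is complete exactly when $0<z+v_zt<W$, so

$$J(dt)=S(t)\,G(dt). \tag{S6}$$

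Equations (S5) and (S6) prove Eq. (3). For intervals longer than $T$, the proof needs gap-blindness only among atoms with $|v_z|\le W/T$.

The first part of Eq. (4) follows because $t/S(t)$ is increasing. The second follows from $t/S(t)\ge t^2/t_0$.

For the converse, let $J$ satisfy $\int tJ(dt)/(SP)\le N$. Define $r(dt)=J(dt)/[NS(t)P(t)]$, and assume that its total $r_0$ is finite. Then $\int t\,r(dt)\le1$. Apply uniform pump-probe pairs with dark times drawn independently from $r/r_0$. After each pair, wait for a time $[1-\int t\,r(dt)]/r_0$. The mean cycle lasts $1/r_0$, so the resulting flux is $NSP\,r(dt)=J(dt)$.

Any phase of $c(t)$ can be set by rotating the pump polarization, and any modulus up to 1 by weighting the reading. A single dark time $T$ with no waiting gives Eq. (5).

### 3. Limits for arbitrary schemes

A flight of duration $\tau$ contains at most $\lfloor\tau/T\rfloor$ nonoverlapping intervals of length $T$ or more. This number is reached by preparing the atom as it leaves the wall and restarting every $T$. The exact optimum is therefore

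$$J_T^{\max}=\sum_{k\ge1}\nu(kT)\le\frac{Nt_0}{T^2}\sum_{k\ge1}\frac1{k^2}=\frac{\pi^2}{6}\,\frac{Nt_0}{T^2}, \tag{S7}$$

where we used (S4). For $t_0\ll T\ll\sqrt A/u$, each term approaches its bound. Dominated convergence then shows that $\pi^2/6$ is sharp.

Now take any bounded convex cell. Flights leave the wall with a speed distribution proportional to $v^3e^{-v^2/u^2}$. This distribution is independent of the starting point and direction, and hence of the chord length $\ell$.

Fix $\ell$ and set $y=T/\tau=vT/\ell$. The distribution of $y$ is proportional to $y^3w(y)$, where $w(y)=e^{-(y\ell/uT)^2}$ is decreasing. The best scheme extracts $\lfloor1/y\rfloor$ intervals from a flight. By (S3) and Eq. (5), uniform pulses extract $(1/y-1)_+$ on average. Put $K=\pi^4/30$ and

$$D(y)=y^3\left[K\left(\frac1y-1\right)_+-\left\lfloor\frac1y\right\rfloor\right]. \tag{S8}$$

This function vanishes for $y>1$. Its integral is

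$$\int_0^1D\,dy=\frac K{12}-\sum_{k\ge1}\int_0^{1/k}y^3dy=\frac{\pi^4}{360}-\frac{\pi^4}{360}=0. \tag{S9}$$

For $y\le1/2$, we have $K(1/y-1)\ge K/(2y)\ge1/y$, so $D\ge0$. For $1/2<y<1$, the floor equals 1, and $D$ changes from positive to negative at $y_*=K/(K+1)$. Since $w$ is decreasing,

$$\int wD\,dy=\int\big[w(y)-w(y_*)\big]D\,dy\ge0. \tag{S10}$$

Averaging over $\ell$ gives $J_T^{\max}\le KJ_{\rm pul}$. As $T\to\infty$, $w\to1$ uniformly for $y\le1$ and all chords. The ratio then tends to $K$, which proves sharpness.

For the information rate, the squared intervals within one flight sum to at most $\tau^2$. With (S3),

$$\int t^2J(dt)\le2\int_0^\infty t\,\nu(t)\,dt=2N\int_0^\infty SP\,dt. \tag{S11}$$

The probability density of the in-plane displacement is at most $1/(\pi u^2t^2)$. Hence $P\le(t_1/t)^2$, with $t_1=\sqrt{A/\pi}/u$. For $W<\sqrt A$, bound $SP$ by $1$ below $t_0$, by $t_0/t$ between $t_0$ and $t_1$, and by $t_0t_1^2/t^3$ above $t_1$. Since $t_1/t_0=\sqrt A/W$, the right side of (S11) is at most $Nt_0[3+\ln(A/W^2)]$.

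### 4. Stationary patterns

Walls and stationary saturating beams select paths, but not speeds. A path of length $\ell$ between preparation and reading contributes the phase $\omega\ell/v$. Writing $y=v/u$, any such pattern gives

$$s(\omega)=\int\mu(d\ell)\int_0^\infty C_k\,y^ke^{-y^2}e^{i\omega\ell/(uy)}dy. \tag{S12}$$

The complex measure $\mu$ describes the pattern, and its total variation is $J_{\rm tot}$. A weak Faraday probe measures density, so $k=2$ and $C_2=4/\sqrt\pi$. Atom counting measures flux, so $k=3$ and $C_3=2$.

In fixed units, set $\omega=e^\xi$ and $y=e^{\xi+\lambda}$. Any real quadrature $f$ of the signal becomes

$$f(\xi)=\int g(\xi+\lambda)H(\lambda)\,d\lambda,\qquad g(\lambda)=C_k\exp\!\big[(k+1)\lambda-e^{2\lambda}\big], \tag{S13}$$

where $H$ is real and $|H|\le J_{\rm tot}$. The function $g$ has a single maximum, so $|f'|\le2J_{\rm tot}\max g$. The factor $2\max g$ is 1.85 for $k=2$ and 2.17 for $k=3$. This holds for every quadrature and proves the slope bound in Eq. (7).

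The function $g$ is entire, and for $|\beta|<\pi/4$,

$$\int|g(\lambda+i\beta)|\,d\lambda=(\cos2\beta)^{-(k+1)/2}. \tag{S14}$$

Thus $f$ is analytic in the strip $|\operatorname{Im}\xi|\le\pi/6$, where $|f|\le4J_{\rm tot}$.

We use Bernstein's theorem [15]. Suppose a function is analytic and bounded by $M$ inside the ellipse with foci $\pm1$ and semi-axis sum $\rho$. Then its Chebyshev truncation of degree $d$ has error at most $2M\rho^{-d}/(\rho-1)$ on $[-1,1]$.

An octave has length $\ln2$ in $\xi$. After mapping it to $[-1,1]$, the strip contains the ellipse with semi-minor axis $q=\pi/(3\ln2)$. For this ellipse, $\rho=q+\sqrt{1+q^2}=3.32$.

Suppose a real polynomial of degree at most $m-1$ approximated $f$ to better than $\varepsilon J_{\rm tot}$. After subtracting the baseline, it would take strictly alternating signs at $m+1$ points. It would then have $m$ zeros without vanishing identically, which is impossible. Therefore

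$$\varepsilon\le\frac{8\rho^{-(m-1)}}{\rho-1}\le12\times3.3^{-m}. \tag{S15}$$

### 5. Ring signal and flux

An atom on the probe axis has in-plane speed $uy$ with probability $2ye^{-y^2}dy$. It is coherent if it has met no wall since crossing the inner edge of the saturating ring, a time $L/(uy)$ earlier. Hence

$$p=\int_0^\infty2ye^{-y^2}\,S\!\left(\frac{L}{uy}\right)e^{i\omega L/(uy)}dy. \tag{S16}$$

For $W\ll L$, (S2) gives $S\simeq Wy/(\sqrt\pi L)$, which yields $p$ in Eq. (8). The saddle point of $\varphi$ lies at $y=(x/2)^{1/3}e^{-i\pi/6}$, so for large $x$

$$|\varphi(x)|\simeq\frac4{\sqrt3}\left(\frac x2\right)^{2/3}\exp\!\left[-\frac32\left(\frac x2\right)^{2/3}\right]. \tag{S17}$$

This is about $4\times10^{-3}$ at $x=25$.

The probe presents a cross-section $2RW$, so

$$J_{\rm ring}=2nRW\int_0^\infty uy\cdot2ye^{-y^2}\,\frac{Wy}{\sqrt\pi L}\,dy=\frac{2nW^2Ru}{\sqrt\pi L}. \tag{S18}$$

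The normalized flux distribution is $2y^3e^{-y^2}$. It has $\langle y^{-2}\rangle=1$ and $\langle y\rangle=3\sqrt\pi/4$.

The estimate in Eq. (S29) of [9] renews the pumped atoms once per time $L/u$. They are in fact renewed on crossing the ring, whose width is $L/8$. This factor of 8, together with the ratio $2/\sqrt\pi$ of mean to most probable speed, accounts for the difference from (S18).

### 6. Finite pulses, noise and collisions

In a rate model with pumping rate $r_p$, the normalized coherence of an atom obeys $\dot p=i\omega p+r_p(1-p)$. A pulse much longer than $1/r_p$ leaves $p=r_p/(r_p-i\omega)$. This factor is the same for all grazing atoms. For $r_p=5\times10^6\ \mathrm{s^{-1}}$, its modulus stays above 0.75 up to 50 μT. A probe gate of length $t_g\ll T$ adds the factor $\sin(\omega t_g/2)/(\omega t_g/2)$, which demodulation within the gate avoids. A dead time $t_d$ multiplies the flux by $T/(T+t_d)$.

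With photon shot noise alone, the squared signal-to-noise ratio is proportional to the photon rate times the squared mean coherence. Let each atom receive a dose $Q$ of photons per unit area. In the ring, an atom of speed $u$ crosses a mean probe chord $\pi R/2$, so the photon rate is $2uRQ$. With pulses, the rate is $AQ/T$. At $T=L/u$, the mean coherences are at most $W/(2L)$ for the ring and $WP/(\sqrt\pi L)$ for pulses. The ratio of squared signal-to-noise ratios is therefore at least

$$\frac{A}{2RL}\cdot\frac{4P^2}{\pi}\approx40. \tag{S19}$$

Each depolarized atom contributes a random value of variance $\sigma_1^2$ that lasts until its next wall collision. The autocorrelation of the total is bounded by $N\sigma_1^2\min(1,t_0/|t|)$. Averaged over a gate $t_g>t_0$, its variance is at most

$$2N\sigma_1^2\,\frac{t_0}{t_g}\left(1+\ln\frac{t_g}{t_0}\right). \tag{S20}$$

Gating thus strongly suppresses the background, although it does not bring it down to the noise of the surviving atoms alone.

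For a van der Waals potential, the total elastic cross-section at relative speed $v_r$ is $8.083\,(C_6/\hbar v_r)^{2/5}$ [16]. For rubidium, $C_6\approx4.69\times10^3$ atomic units [17]. The cross-section is $2.1\times10^{-13}\ \mathrm{cm^2}$ at $v_r=\sqrt2u$, and the thermal average of its product with $v_r$ is $\kappa\approx8.6\times10^{-9}\ \mathrm{cm^3/s}$.

We model collisions as a velocity-independent loss at rate $n\kappa$. This is pessimistic, because the weakest deflections leave an atom in the gap. The proof of Part 2 then holds with $S(t)$ replaced by $S(t)e^{-n\kappa t}$, so pulses remain optimal among gap-blind schemes in a wide cell.

For any precession time $t$, we have $ne^{-n\kappa t}\le1/(e\kappa t)$, with equality at $n=1/(\kappa t)$. Pulses attain this bound because all atoms share one $t$. For the ring, we apply it to each speed class and average over the flux distribution. With $T=L/u$,

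$$\frac{\max_nJ_{\rm pul}}{\max_nJ_{\rm ring}}\ge\frac{AP(T)}{2RL}\cdot\frac1{\langle y\rangle}=\frac{4}{3\sqrt\pi}\,\frac{AP(T)}{2RL}\approx32. \tag{S21}$$
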